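\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[vmargin=0.9in,hmargin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\cdim}{cdim}
\newcommand{\VI}{\mathtt{VI}}
\newcommand{\VIC}{\mathtt{VIC}}
\newcommand{\SI}{\mathtt{SI}}
\newcommand{\HI}{\mathtt{HI}}
\newcommand{\wV}{\mathtt{V}'}
\newcommand{\tC}{\mathtt{C}}
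\newcommand{\tS}{\mathtt{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Unit}{\mathfrak{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oL}{\overline{L}}
\newcommand{\meas}[1]{\bk[\![#1]\!]}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}

\title{Representation stability and compact $p$-adic linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Putman and Sam proved that the categories of $\VI(R)$-, $\VIC(R)$-, and $\SI(R)$-modules are locally Noetherian when the commutative ring $R$ is finite, and never when it is infinite. We extend their theorem to $R=\Z_p$, and to all finite $\Z_p$-algebras, by working with completed group rings. The result also covers orthogonal and unitary groups, with no restriction on $p$. We determine exactly which compact rings and coefficient rings satisfy it. Applications include rational Hilbert series, linear growth of canonical dimension, and finite generation theorems over $\Z$ and over $p$-adic fields.
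\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The basic finiteness theorem in {\bf representation stability} is the Noetherian property of FI-modules \cite{CEF,CEFN}. Putman--Sam \cite{PS} proved its counterpart for the general linear and symplectic groups over a finite ring $R$. They also showed that it fails for every infinite commutative $R$, and asked how the theory could be developed for such rings. The obstruction they found is that the group ring of $\SL_2(R)$ is not Noetherian.

For $R=\Z_p$, the ring that governs continuous representations is the completed group ring, or {\bf Iwasawa algebra}. Lazard \cite{Lazard} proved that $\Z_p[\![\GL_n(\Z_p)]\!]$ is Noetherian for each fixed $n$. In this paper, we prove a Noetherian theorem that treats all $n$ at once and contains the Putman--Sam theorem for $\VI$, $\VIC$, and $\SI$. We also prove that its hypotheses are necessary.

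\subsection{Review of the finite case}

All rings are nonzero and unital, and they need not be commutative. We use right modules over $R$ and left modules over the coefficient ring $\bk$. A {\bf compact ring} is an inverse limit of finite rings. We write $[n]=\{1,\dots,n\}$.

\paragraph{The categories.}
We consider the following categories. All but the last appear in \cite{PS}.
\begin{compactitem}
\item $\wV(R)$ has objects $R^n$ for $n\ge0$, and its morphisms are all linear maps.
\item $\VI(R)$ has the same objects, and its morphisms are the left-invertible linear maps.
\item $\VIC(R)$ has the same objects. A morphism $R^d\to R^n$ is a pair $(f,f')$ of linear maps $f\colon R^d\to R^n$ and $f'\colon R^n\to R^d$ with $f'f=1$.
\item $\VIC(R,\Unit)$, for $R$ commutative and $\Unit\subset R^\times$ a closed subgroup, is the subcategory of $\VIC(R)$ in which $\det f\in\Unit$ whenever $d=n$. Its automorphism groups are written $\SL_n^{\Unit}(R)$.
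\item $\SI(R)$, for $R$ commutative, consists of the finite-rank free modules with a nonsingular alternating form, and the linear maps preserving the forms.
\item $\HI(R)$ depends on a continuous anti-involution $r\mapsto\bar r$ of $R$ and a sign $\epsilon=\pm1$. Its objects are the finitely generated projective modules $Z$ with a nonsingular $\epsilon$-hermitian form. Thus the form is biadditive,
\[\langle yr,zr'\rangle=\bar r\langle y,z\rangle r',\qquad \langle z,y\rangle=\epsilon\overline{\langle y,z\rangle},\]
and $y\mapsto\langle y,-\rangle$ is a bijection from $Z$ to $Z^\vee=\Hom_R(Z,R)$. Its morphisms are the linear maps preserving the forms.
\end{compactitem}
Whenever we name one of these categories, we assume that $R$ has the structure it requires. A $\tC$-module over $\bk$ is a functor from $\tC$ to $\bk$-modules. A category of modules is {\bf locally Noetherian} if finite generation passes to submodules.

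\paragraph{Known results.}
Let $\bk$ be left Noetherian. For $R$ finite and commutative, Putman--Sam \cite{PS} proved local Noetherianity for the first five categories. Sam--Snowden \cite{SS} gave another proof for $\VI$ and $\wV$; see also Djament's survey \cite{Djament}. Putman--Sam \cite{PS2} later treated $\VIC(R)$ for finite noncommutative $R$, and Wang--Kannan \cite{WK} treated orthogonal forms over finite commutative rings in which $2$ is invertible.

The results we know for infinite rings restrict the groups or the modules. For instance, Nagpal--Sam--Snowden \cite{NSS} proved local Noetherianity over rings such as $\Z$ for a category whose automorphism groups are upper unitriangular, and Harman \cite{Harman} studied $\VIC(\Z)$-modules with finite-dimensional values. A theorem of Pol--Strickland \cite{PolStrickland} treats all finite abelian $p$-groups at once, but there the automorphism groups remain finite.

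\subsection{Iwasawa modules over compact rings}

\paragraph{Basic definitions.}
For a profinite set $S=\varprojlim S_i$, let $\meas{S}=\varprojlim\bk[S_i]$. Its elements are the finitely additive $\bk$-valued measures on the clopen subsets of $S$. We write $\delta_f$ for the point mass at $f$.

Let $R$ be a compact ring and let $\tC$ be one of the categories above. Its morphism sets are profinite and its composition is continuous. Convolution therefore defines a preadditive category $\meas{\tC}$ with morphism groups $\meas{\Hom_\tC(Y,Z)}$. An {\bf Iwasawa $\tC$-module} over $\bk$ is an additive functor from $\meas{\tC}$ to abelian groups. It is {\bf finitely generated} if it is a quotient of a finite direct sum of the modules
\[P_Y=\meas{\Hom_\tC(Y,-)}.\]
No topology is imposed on modules, and submodules are not assumed to be closed. If $R$ is finite, then an Iwasawa $\tC$-module is just a $\tC$-module.

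\begin{example}
The measures on the Grassmannians of rank $d$ summands of $\Z_p^n$ form a finitely generated Iwasawa $\VI(\Z_p)$-module. Also, the inverse limit of a tower of $\SI(\Z/p^j)$-modules is an Iwasawa $\SI(\Z_p)$-module. Applied to the homology of congruence subgroups as in \cite{PS}, this gives completed homology in the sense of Calegari--Emerton \cite{CE}.
\end{example}

\paragraph{Main theorem.}
Call $(R,\bk)$ an {\bf analytic pair} if $R$ is a compact ring, $\bk$ is left Noetherian, and one of the following holds.
\begin{compactitem}
\item $R$ is finite.
\item For some prime $p$, the additive group of $R$ has an open subgroup isomorphic to some $\Z_p^r$, and $\bk=\varprojlim\bk/p^j\bk$.
\end{compactitem}
For example, $R$ can be any $\Z_p$-algebra that is finitely generated as a module, and $\bk$ can be $\Z_p$ or any field of characteristic $p$.

\begin{maintheorem}\label{main:noeth}
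Let $(R,\bk)$ be an analytic pair and let $\tC$ be $\VI(R)$, $\VIC(R)$, $\VIC(R,\Unit)$, $\SI(R)$, or $\HI(R)$. Then the category of Iwasawa $\tC$-modules over $\bk$ is locally Noetherian.
\end{maintheorem}

\paragraph{Sharpness.}
The next theorem says that Theorem \ref{main:noeth} cannot be extended to any other pair. It also says that the obstruction found in \cite{PS} is the only one.

\begin{maintheorem}\label{main:iff}
Let $R$ be any compact ring, let $\bk$ be any ring, and let $\tC$ be one of the categories in Theorem \ref{main:noeth}. The following are equivalent.
\begin{compactenum}[\indent\rm 1.]
\item The category of Iwasawa $\tC$-modules over $\bk$ is locally Noetherian.
\item The ring $\meas{\Aut_\tC(Z)}$ is left Noetherian for every object $Z$.
\item The pair $(R,\bk)$ is analytic.
\end{compactenum}
\end{maintheorem}

\begin{remark}
In particular, Theorem \ref{main:noeth} is not a formal limit of the finite case. The Putman--Sam theorem applies to every finite quotient of $\F_p[\![t]\!]$, but Theorem \ref{main:noeth} fails for this ring whatever the coefficients.
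\end{remark}

The theorem for $\wV(R)$, which includes the Lannes--Schwartz Artinian conjecture, does not extend to infinite compact rings.

\begin{maintheorem}\label{main:artinian}
If $R$ is an infinite compact ring, then the category of Iwasawa $\wV(R)$-modules is not locally Noetherian over any ring $\bk$.
\end{maintheorem}

\subsection{Hilbert series and dimension}

Let $(R,\bk)$ be an analytic pair with $\bk$ a field, and let $\tC$ be $\VI(R)$, $\VIC(R)$, or $\SI(R)$. Write $M_n$ for the value of a module $M$ on $R^n$, or on the standard symplectic module $R^{2n}$. In \S\ref{sec:prelim} we attach an integer $N$ to $R$; for $R=\Z_p$ one can take $N=2p^2$. Let $K_n$ be the level $N$ congruence subgroup of $\GL_n(R)$ or $\Sp_{2n}(R)$, and let $J_n$ be the augmentation ideal of $\meas{K_n}$. For a finitely generated Iwasawa module $M$, set
\[H_M(s,t)=\sum_{n,j\ge0}\dim_\bk\big(J_n^jM_n/J_n^{j+1}M_n\big)\,s^jt^n.\]
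The {\bf canonical dimension} $\cdim M_n$ is the order of the pole at $s=1$ of the coefficient of $t^n$, and is $0$ if there is no pole. It is the usual measure of the size of an Iwasawa module \cite{AB}.

\begin{maintheorem}\label{main:hilbert}
In this situation, $H_M(s,t)$ is a rational function. Moreover, there are integers $a\ge0$ and $b$ such that $\cdim M_n=an+b$ for $n\gg0$.
\end{maintheorem}

\noindent
For finite $R$, this says that $\sum_n\dim_\bk(M_n)t^n$ is rational over every field $\bk$. For $\VI(R)$, that statement is due to Sam--Snowden \cite{SS}.

\subsection{The integers and the $p$-adic fields}

Theorem \ref{main:noeth} also has consequences for rings that are not compact. In this subsection, $\tC$ stands for $\VI$, $\VIC$, or $\SI$.

\paragraph{The integers.}
Let $M$ be a $\tC(\Z)$-module over $\Z$. For $q\ge1$, let $M[q]$ be the submodule generated by $qM$ and the elements $f_*x-g_*x$, where $f$ and $g$ are morphisms that are congruent modulo $q$. Submodules of $M$ can fail to be finitely generated even when $M$ is. The next theorem says that this failure cannot be detected in the tower of $p$-power levels.

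\begin{maintheorem}\label{main:Z}
Let $M$ be a finitely generated $\tC(\Z)$-module over $\Z$, let $Q\subset M$ be a submodule, and let $p$ be a prime. There is a finitely generated submodule $Q'\subset Q$ such that $Q'+M[p^j]=Q+M[p^j]$ for all $j\ge1$.
\end{maintheorem}

\noindent
The finite case gives such a $Q'$ for each $j$ separately. Here a single $Q'$ works for all $j$.

\paragraph{$p$-adic fields.}
Let $E$ be a finite extension of $\Q_p$ with ring of integers $\cO$, and suppose that $(\cO,\bk)$ is analytic. An {\bf admissible} $\tC(E)$-module is a $\tC(E)$-module $M$ with an Iwasawa structure on its restriction to $\tC(\cO)$, such that each $M_n$ is finitely generated over the Iwasawa algebra of $\GL_n(\cO)$ or $\Sp_{2n}(\cO)$. For $\bk=\F_p$, this is the finiteness condition satisfied by the duals of admissible smooth representations. Submodules must respect both structures. We say that $M$ is {\bf generated in finite rank} if there is a $d$ such that each $M_n$ is generated over the Iwasawa algebra by the images of $M_0,\dots,M_d$ under $\tC(E)$-morphisms.

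\begin{maintheorem}\label{main:field}
An admissible $\tC(E)$-module that is generated in finite rank satisfies the ascending chain condition. All its submodules are admissible and generated in finite rank.
\end{maintheorem}

\subsection{Comments and future directions}

\paragraph{Individual modules.}
Theorem \ref{main:iff} concerns the whole category of modules. For a pair that is not analytic, such as $(\F_p[\![t]\!],\F_p)$, one can still ask whether a finitely generated module is Noetherian as soon as each of its values is. We do not know the answer.

\paragraph{Bounds.}
Like the proof in \cite{PS}, ours rests on Higman's lemma. It gives no bound on the ranks in which a submodule is generated.

\subsection{Outline and strategy of proof}

Everything in Theorem \ref{main:noeth} reduces to $\HI(R)$. In \S\ref{sec:discs}, we cut each morphism set into finitely many $p$-adic discs. Adapting Lazard's filtration \cite{Lazard}, we identify the associated graded of the measures on a disc with a polynomial ring on its tangent space modulo $p$.

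In \S\ref{sec:noeth}, we label the discs by words and run a Gr\"obner argument on words and monomials together, proving Theorems \ref{main:noeth}--\ref{main:artinian}. Words are compared by ordered surjections, following Sam--Snowden \cite{SS} and Draisma--Kuttler \cite{DK}. Exponents are handled as in Cohen \cite{Cohen} and Hillar--Sullivant \cite{HS}; compare also \cite{NSS}. Two further points are needed. First, a surjection acts by repeating coordinates, which does not preserve a form. We allow only surjections whose fiber sizes are congruent to $1$ modulo a fixed integer, and correct by a square root. Second, the tangent space varies with the disc, so only some of the variables can be used on each disc. We show that these are exactly the variables that occur in leading terms.

Theorem \ref{main:hilbert} is proved in \S\ref{sec:hilbert}, and Theorems \ref{main:Z} and \ref{main:field} in \S\ref{sec:noncompact}.

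\section{Measures on spaces of isometries}\label{sec:discs}

This section describes the individual values $P_Y(Z)$. After the preliminaries in \S\ref{sec:prelim} and \S\ref{sec:herm}, we parametrize discs in \S\ref{sec:param} and compute the associated graded in \S\ref{sec:gr}.

\subsection{Preliminary results}\label{sec:prelim}

A left-invertible element of a compact ring is invertible, since this holds in finite rings. So in the categories of Theorem \ref{main:noeth}, all endomorphisms are automorphisms. Local Noetherianity is equivalent to the ascending chain condition for every $P_Y$.

\begin{lemma}\label{lem:formal}
The following hold for any ring $\bk$.
\begin{compactenum}[\indent\rm(a)]
\item Local Noetherianity of Iwasawa modules passes from $\tC$ to its full subcategories.
\item Let $G$ be a profinite group and $G'$ a closed subgroup. If $\meas{G}$ is left Noetherian, then so is $\meas{G'}$.
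\end{compactenum}
\end{lemma}

\begin{proof}
(a) Let $Y$ lie in the subcategory. A submodule of the restriction of $P_Y$ generates a submodule of $P_Y$, and is recovered from it by restriction.

(b) The map $G\to G/G'$ has a continuous section $\psi$ \cite[I.1.2]{Serre}, and we can arrange that $\psi(G')=1$. The map $g\mapsto\psi(gG')^{-1}g$ is a continuous retraction $G\to G'$ that commutes with right translation by $G'$. It induces a right $\meas{G'}$-linear retraction $\meas{G}\to\meas{G'}$. Hence $\meas{G}\fa\cap\meas{G'}=\fa$ for every left ideal $\fa$ of $\meas{G'}$.
\end{proof}

\paragraph{Lattices.}
Until \S\ref{sec:counter}, fix an analytic pair $(R,\bk)$. If $R$ is infinite, let $p$ be the prime in the definition and set $\pi=p\in\bk$. If $R$ is finite, let $p$ be any prime and set $\pi=0$. In both cases $\bk$ is $\pi$-adically complete. Choose $m\ge1$ such that $mR$ is open and isomorphic to $\Z_p^r$ for some $r\geq 0$. The index of any open subgroup of this form will do. Set
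\[N=2mp^2.\]
The ring $R$ is $NR$-adically complete and $R/NR$ is finite, so $R$ is semiperfect. It therefore has finitely many indecomposable finitely generated projectives, these have local endomorphism rings, and the Krull--Schmidt theorem holds for their finite sums \cite[\S\S19--25]{Lam}.

For finitely generated projective modules $Y$ and $Z$, put
\[H(Y,Z)=\Hom_R(Y,Z),\qquad L(Y,Z)=N\cdot H(Y,Z),\qquad\oL(Y,Z)=L(Y,Z)/pL(Y,Z).\]
The topological group $H(Y,Z)$ is a direct summand of a finite power of $R$. Hence $mH(Y,Z)$ and $L(Y,Z)$ are open subgroups that are free $\Z_p$-modules of finite rank. The groups $L$ are stable under composition with arbitrary linear maps, and
\begin{equation}\label{eq:square}
L(Z,Z')\circ L(Y,Z)\subset 2p^2L(Y,Z').
\end{equation}
If $A\in mpH(Z,Z)$, then $A^j\to0$, so $1\pm A$ is invertible. When $R$ is finite, all the groups $L$ vanish and \S\ref{sec:param} and \S\ref{sec:gr} are trivial.

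\subsection{Hermitian modules}\label{sec:herm}

Suppose now that $\HI(R)$ is defined. A linear map $f\colon Y\to Z$ between its objects has an adjoint $f^*$, defined by $\langle fy,z\rangle=\langle y,f^*z\rangle$. Taking adjoints is additive and continuous, and we have $f^{**}=f$ and $(gf)^*=f^*g^*$. The morphisms of $\HI(R)$ are the maps with $f^*f=1$.

\begin{lemma}\label{lem:sqrt}
If $A\in1+4L(Z,Z)$ is self-adjoint, then there is a self-adjoint $u\in1+L(Z,Z)$ with $uAu=1$.
\end{lemma}

\begin{proof}
Write $A=1-4z$ with $z\in L(Z,Z)$. Then $z$ is self-adjoint, since $L(Z,Z)$ is torsion-free. The series $u=\sum_j\binom{2j}{j}z^j$ converges, and it is the expansion of $(1-4z)^{-1/2}$.
\end{proof}

The splitting argument in the next proof is standard; see \cite{QSS}.

\begin{lemma}\label{lem:generators}
There are objects $X_1,\dots,X_h$ of $\HI(R)$ such that every object is isomorphic to an orthogonal sum of copies of them.
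\end{lemma}

\begin{proof}
Let $Z\ne0$ be an object, and write its underlying module as a sum $Z_1\oplus\dots\oplus Z_n$ of indecomposables. The form is an isomorphism $Z\to Z^\vee$, with components $\beta_{ij}\colon Z_i\to Z_j^\vee$. Since the endomorphism rings are local, some $\beta_{1j}$ is an isomorphism. By symmetry, so is $\beta_{j1}$. If $\beta_{11}$ or $\beta_{jj}$ is an isomorphism, then the form on $Z_1$ or $Z_j$ is nonsingular. Otherwise $j\ne1$, and $\beta_{j1}-\beta_{11}\beta_{1j}^{-1}\beta_{jj}$ is an isomorphism by locality, so the form on $Z_1\oplus Z_j$ is nonsingular. A nonsingular summand splits off orthogonally. By induction, $Z$ is an orthogonal sum of objects whose underlying modules have at most two indecomposable summands.

There are finitely many such modules, so it remains to show that a fixed module $Z$ carries finitely many isometry classes of nonsingular forms. Given one form, the others are $\langle y,Az\rangle$ for certain units $A\in H(Z,Z)$. Suppose that two of these satisfy $A'\equiv A$ modulo $4L(Z,Z)$. Then $A^{-1}A'\in1+4L(Z,Z)$ is self-adjoint for the form given by $A$, and Lemma \ref{lem:sqrt} provides an isometry between the two forms. Since $4L(Z,Z)$ has finite index, we are done.
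\end{proof}

\subsection{Discs}\label{sec:param}

Fix objects $Y$ and $Z$ of $\HI(R)$, and abbreviate $L=L(Y,Z)$ and $\oL=\oL(Y,Z)$. Define
\[K_Z=\{g\in\Aut_{\HI(R)}(Z)\mid g-1\in L(Z,Z)\}.\]
This compact group preserves each coset $B$ of $L$ in $H(Y,Z)$. For $g\in K_Z$ and $f\in B$, let $\tau_B(g)\in\oL$ be the class of $(g-1)f$. By \eqref{eq:square}, it does not depend on $f$, and $\tau_B\colon K_Z\to\oL$ is a homomorphism. Its image $T_B$ is thus an $\F_p$-subspace of $\oL$.

A {\bf disc} is a nonempty set of the form $D_B=B\cap\Hom_{\HI(R)}(Y,Z)$. The next lemma shows that $T_B$ serves as its tangent space, even when $p=2$.

\begin{lemma}\label{lem:tangent}
Let $f\in D_B$, and set $\Theta_f=\{\eta\in L\mid f^*\eta+\eta^*f=0\}$.
\begin{compactenum}[\indent\rm(a)]
\item If $\xi\in L$ and $j\ge0$ satisfy $f+p^j\xi\in D_B$, then $\xi\in\Theta_f+pL$.
\item The image of $\Theta_f$ in $\oL$ is $T_B$.
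\end{compactenum}
\end{lemma}

\begin{proof}
(a) Expand $(f+p^j\xi)^*(f+p^j\xi)=1$ and cancel $p^j$ in the torsion-free group $L(Y,Y)$. This gives $f^*\xi+\xi^*f=-p^j\xi^*\xi$. By \eqref{eq:square}, the right side equals $2C$ for some $C\in pL(Y,Y)$, and $C$ is self-adjoint. Then $\xi-fC\in\Theta_f$.

(b) Part (a) with $j=0$ and $\xi=(g-1)f$ shows that $T_B$ lies in the image. Conversely, let $\eta\in\Theta_f$ and set
\[A=\eta f^*-f\eta^*-ff^*\eta f^*\in L(Z,Z).\]
The relations $f^*f=1$ and $\eta^*f=-f^*\eta$ give $A^*=-A$ and $Af=\eta$. Write $A=2A_0$ with $A_0\in mp^2H(Z,Z)$. This group is torsion-free, so $A_0^*=-A_0$. The Cayley transform $g=(1+A_0)(1-A_0)^{-1}$ therefore satisfies $g^*=g^{-1}$. Also,
\[g-1=A+AA_0(1-A_0)^{-1}\equiv A\pmod{pL(Z,Z)}.\]
Thus $g\in K_Z$, and $\tau_B(g)$ is the class of $\eta$.
\end{proof}

If $y\in p^jL(Z,Z)$, then $y^2\in p^{j+2}L(Z,Z)$. By the binomial theorem and induction on $j$, every $g\in K_Z$ satisfies
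\begin{equation}\label{eq:powers}
g^{p^jb}\equiv1+p^jb(g-1)\pmod{p^{j+1}L(Z,Z)}
\end{equation}
for all integers $j,b\ge0$. So $g^a\in K_Z$ is defined for $a\in\Z_p$ and is continuous in $a$, and \eqref{eq:powers} holds for $b\in\Z_p$.

\begin{lemma}\label{lem:chart}
Let $f\in D_B$, and choose $g_1,\dots,g_\ell\in K_Z$ such that the $\tau_B(g_i)$ form a basis of $T_B$. Then $\theta(a)=g_1^{a_1}\cdots g_\ell^{a_\ell}f$ defines a homeomorphism $\theta\colon\Z_p^\ell\to D_B$.
\end{lemma}

\begin{proof}
Changing one exponent at a time and using \eqref{eq:square} and \eqref{eq:powers}, we get
\[\theta(a+p^jb)-\theta(a)\equiv p^j\sum_ib_i(g_i-1)f\pmod{p^{j+1}L}.\]
If $b\not\equiv0$ modulo $p$, then the right side is not in $p^{j+1}L$. Hence $\theta$ is injective.

Now let $f_1\in D_B$, and suppose that $f_1-\theta(a)=p^j\xi$ with $\xi\in L$. For $j=0$ this holds with any $a$. Lemma \ref{lem:tangent}, applied at the point $\theta(a)$, shows that the class of $\xi$ lies in $T_B$. So there is a $b$ with $f_1-\theta(a+p^jb)\in p^{j+1}L$. By induction, $\theta$ has dense image. Since $\theta$ is continuous and $\Z_p^\ell$ is compact, it is a homeomorphism.
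\end{proof}

\subsection{The associated graded}\label{sec:gr}

\paragraph{The filtration.}
For a profinite set $S$, give $\meas{S}$ the inverse limit topology from the discrete groups $(\bk/\pi^j\bk)[S_i]$. It is complete and Hausdorff, and pushforward and convolution are continuous. Let
\[\Gamma=\bigoplus_{j\ge0}\pi^j\bk/\pi^{j+1}\bk.\]
This is a quotient of a polynomial ring over $\bk$ in one central variable, so it is left Noetherian.

Choose a basis $\xi_1,\dots,\xi_\rho$ of $L$, and put $z_a=\delta_{\xi_a}-\delta_0$. In $\Z[z_1,\dots,z_\rho]$, the ideals generated by $p^j$ and the elements $(1+z_a)^{p^j}-1$ are cofinal with the powers of $(p,z_1,\dots,z_\rho)$. Hence the completed group ring $\meas{L}$ is the power series ring $\meas{z_1,\dots,z_\rho}$, and its topology is defined by the ideal $\fm=(\pi,z_1,\dots,z_\rho)$. The associated graded ring is a polynomial ring over $\Gamma$ in $\rho$ variables. The map sending $\xi$ to the class of $\delta_\xi-\delta_0$ in $\fm/\fm^2$ is additive and identifies $\oL$ with the $\F_p$-span of these variables. We therefore denote this ring by $\Gamma[\oL]$.

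For $f\in B$, translation makes $\meas{B}$ a free $\meas{L}$-module with basis $\delta_f$. Set $F^j\meas{B}=\fm^j\delta_f$. Since $\delta_\xi\equiv\delta_0$ modulo $\fm$, neither this filtration nor the resulting identification of $\gr\meas{B}$ with $\Gamma[\oL]$ depends on $f$. Writing $\be_B$ for the class of $\delta_f$ and summing over the cosets, we obtain
\[\gr\meas{H(Y,Z)}=\bigoplus_B\Gamma[\oL]\,\be_B.\]
Subgroups of $\meas{H(Y,Z)}$, such as $P_Y(Z)$, are given the induced filtration. For $g\in K_Z$, let $\partial_g$ be the operator that multiplies the summand indexed by $B$ by $\tau_B(g)$.

\begin{lemma}\label{lem:action}
The filtration has the following properties.
\begin{compactenum}[\indent\rm(a)]
\item Composition with a linear map $\phi\colon Z\to Z'$ preserves the filtrations. If $\phi B\subset B'$, then the induced map sends $\gamma\be_B$ to $\phi(\gamma)\be_{B'}$. Here $\phi$ acts on polynomials by the $\Gamma$-linear ring homomorphism extending $\oL(Y,Z)\to\oL(Y,Z')$.
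\item For $g\in K_Z$, the element $\delta_g-\delta_1\in\meas{K_Z}$ maps $F^j$ into $F^{j+1}$ and induces $\partial_g$.
\end{compactenum}
\end{lemma}

\begin{proof}
For $\lambda\in\meas{L}$ we have $\phi_*(\lambda\delta_f)=\phi_*(\lambda)\delta_{\phi f}$, which gives (a).

For (b), we may assume that $R$ is infinite. If $y\in\fm^i$ with $i\ge1$, then $(1+y)^p-1\in\fm^{i+1}$. Thus $\delta_\xi-\delta_0\in\fm^3$ for $\xi\in p^2L$. Since $(g-1)L\subset p^2L$, it follows that $g_*z_a\equiv z_a$ modulo $\fm^3$. Hence $g_*\lambda\equiv\lambda$ modulo $\fm^{j+2}$ for $\lambda\in\fm^j$. For such $\lambda$,
\[g_*(\lambda\delta_f)-\lambda\delta_f\equiv\lambda\,(\delta_{(g-1)f}-\delta_0)\,\delta_f\pmod{F^{j+2}}.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:gr}
We have $\gr P_Y(Z)=\bigoplus_B\Gamma[T_B]\,\be_B$, where $B$ ranges over the cosets with $D_B\neq\emptyset$.
\end{proposition}

\begin{proof}
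Since $P_Y(Z)=\bigoplus_B\meas{D_B}$, we can treat one disc. Lemma \ref{lem:chart} gives a topological isomorphism of $\bk$-modules $\theta_*\colon\meas{\Z_p^\ell}\to\meas{D_B}$. Write the source as $\meas{y_1,\dots,y_\ell}$, and filter it by the powers of $(\pi,y_1,\dots,y_\ell)$. We have
\[\theta_*(y^\alpha)=(\delta_{g_1}-\delta_1)^{\alpha_1}\cdots(\delta_{g_\ell}-\delta_1)^{\alpha_\ell}\,\delta_f.\]
By Lemma \ref{lem:action}(b) and continuity, $\theta_*$ preserves the filtrations and induces the map $\Gamma[y_1,\dots,y_\ell]\to\Gamma[\oL]$ with $y_i\mapsto\tau_B(g_i)$. This map is injective, with image $\Gamma[T_B]$. So $\theta_*$ preserves the exact filtration degree of every nonzero element, and the proposition follows.
\end{proof}

\paragraph{Lifting.}
The following lemma is the reason that we need no closedness assumption on submodules.

\begin{lemma}\label{lem:lift}
If $M'\subset M$ are $\meas{K_Z}$-submodules of $P_Y(Z)$ with $\gr M'=\gr M$, then $M'=M$.
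\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_\ell\in K_Z$ such that the $\tau_B(g_i)$ span $T_B$ for each of the finitely many cosets $B$. Let $y_i$ act by $\partial_{g_i}$. By Proposition \ref{prop:gr}, this makes $\gr P_Y(Z)$ a finitely generated graded module over the left Noetherian ring $\Gamma[y_1,\dots,y_\ell]$. By Lemma \ref{lem:action}(b), $\gr M'$ is a submodule. Choose finitely many $\nu_i\in M'\cap F^{d_i}$ whose classes generate it.

Pushforward along $a\mapsto g_1^{a_1}\cdots g_\ell^{a_\ell}$ gives a continuous map $\Psi\colon\meas{y_1,\dots,y_\ell}\to\meas{K_Z}$. If $\mu\in M\cap F^j$, then there are $\lambda_{ij}\in(\pi,y_1,\dots,y_\ell)^{j-d_i}$, equal to $0$ for $j<d_i$, such that
\[\mu-\sum_i\Psi(\lambda_{ij})\nu_i\in M\cap F^{j+1}.\]
Start with any $\mu\in M$ and repeat this for $j=0,1,2,\dots$. Each series $\lambda_i=\sum_j\lambda_{ij}$ converges, and by continuity $\mu=\sum_i\Psi(\lambda_i)\nu_i\in M'$.
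\end{proof}

\section{Noetherian results}\label{sec:noeth}

We set up leading terms in \S\ref{sec:monomials} and prove Theorem \ref{main:noeth} for $\HI(R)$ in \S\ref{sec:HI}. The other categories follow in \S\ref{sec:others}. Theorems \ref{main:iff} and \ref{main:artinian} are proved in \S\ref{sec:counter}.

\subsection{Words and monomials}\label{sec:monomials}

Fix any objects $X_1,\dots,X_h$ of $\HI(R)$. Let $\tS$ be the category whose objects are the ordered orthogonal sums $X_{c_1}\perp\dots\perp X_{c_n}$, one for each sequence $(c_1,\dots,c_n)$, with all $\HI(R)$-morphisms between them. Fix $Y\in\tS$.

\paragraph{Words.}
Choose a total order on the finite alphabet
\[\Sigma=\bigsqcup_{c=1}^hH(Y,X_c)/L(Y,X_c).\]
A word $w=w_1\cdots w_n$ in $\Sigma$ determines a sequence $(c_1,\dots,c_n)$, and hence an object $Z_w\in\tS$. It also determines a coset of $L(Y,Z_w)$ in $H(Y,Z_w)=\prod_iH(Y,X_{c_i})$. For fixed $Z\in\tS$, this is a bijection between the words with $Z_w=Z$ and the cosets of $L(Y,Z)$. We will write $D_w$, $T_w$, and $\be_w$ accordingly.

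\paragraph{Monomials.}
Choose an ordered basis of each $\oL(Y,X_c)$. Then $\oL(Y,Z)$ has a basis $\{x_{i,a}\}$, where $x_{i,a}$ is the $a^{\text{th}}$ basis vector in the $i^{\text{th}}$ factor. Order these variables by
\[x_{1,1}>x_{1,2}>\dots>x_{2,1}>x_{2,2}>\cdots.\]
A {\bf monomial} is an expression $x^\alpha\be_w$. Those with $Z_w=Z$ form a $\Gamma$-basis of $\gr\meas{H(Y,Z)}$. We well-order this basis by comparing first $w$ and then $x^\alpha$, both lexicographically. Every nonzero element then has a leading monomial, and a leading coefficient in $\Gamma$.

Let $V_w$ be the set of leading variables of the nonzero elements of $T_w$. Call $x^\alpha\be_w$ {\bf allowed} if $D_w\ne\emptyset$ and $x^\alpha$ involves only variables in $V_w$.

\begin{lemma}\label{lem:allowed}
The leading monomials of the nonzero elements of $\gr P_Y(Z)$ are exactly the allowed monomials $x^\alpha\be_w$ with $Z_w=Z$.
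\end{lemma}

\begin{proof}
By row reduction, $T_w$ has a basis whose leading terms are the distinct variables in $V_w$. The products of these basis elements form a $\Gamma$-basis of $\Gamma[T_w]$. Their leading terms are the distinct monomials in $V_w$, each with coefficient $1$. Now apply Proposition \ref{prop:gr}.
\end{proof}

\subsection{The category of Iwasawa $\HI$-modules is locally Noetherian}\label{sec:HI}

\paragraph{A partial order.}
A {\bf graded submodule} $G$ of $\gr P_Y$ is a family of graded left $\Gamma$-submodules $G(Z)\subset\gr P_Y(Z)$, for $Z\in\tS$, that is stable under the morphisms of $\tS$ and the operators $\partial_g$. By Lemma \ref{lem:action}, each submodule $M\subset P_Y$ gives a graded submodule $\gr M$. For an allowed monomial $b$, let $\init(G,b)$ consist of $0$ and the leading coefficients of the elements of $G$ with leading monomial $b$. It is a left ideal of $\Gamma$.

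A partial order is a {\bf well partial order} if every infinite sequence has terms $b_i\preceq b_j$ with $i<j$. Every infinite sequence then has an infinite nondecreasing subsequence, and every subset has finitely many minimal elements.

\begin{lemma}\label{lem:key}
There is a well partial order $\preceq$ on the set of all monomials with the following property. If $G$ is a graded submodule of $\gr P_Y$ and $b\preceq b'$ are allowed, then $\init(G,b)\subset\init(G,b')$.
\end{lemma}

\noindent
We first deduce the main result, and then prove the lemma.

\begin{theorem}\label{thm:HI}
The category of Iwasawa $\HI(R)$-modules over $\bk$ is locally Noetherian.
\end{theorem}

\begin{proof}
Take $X_1,\dots,X_h$ as in Lemma \ref{lem:generators}, so that $\tS$ is equivalent to $\HI(R)$. We must prove the ascending chain condition for $P_Y$.

\begin{claim}
If $M'\subsetneq M$ are submodules of $P_Y$, then $\init(\gr M',b)\subsetneq\init(\gr M,b)$ for some allowed $b$.
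\end{claim}

\begin{proof}[Proof of Claim]
By Lemma \ref{lem:lift}, some $\gr M(Z)\setminus\gr M'(Z)$ is nonempty. Choose an element $\gamma$ of it whose leading monomial $b$ is as small as possible. Lemma \ref{lem:allowed} says that $b$ is allowed. If an element of $\gr M'(Z)$ had the same leading term, then subtracting it from $\gamma$ would contradict the choice of $b$.
\end{proof}

Suppose that $M_0\subsetneq M_1\subsetneq\cdots$ are submodules of $P_Y$. For each $i\ge1$, choose $b_i$ as in the claim for $M_{i-1}\subsetneq M_i$. There are indices $i_1<i_2<\cdots$ with $b_{i_1}\preceq b_{i_2}\preceq\cdots$. Lemma \ref{lem:key} gives
\[\init(\gr M_{i_j},b_{i_j})\subset\init(\gr M_{i_{j+1}-1},b_{i_{j+1}})\subsetneq\init(\gr M_{i_{j+1}},b_{i_{j+1}})\]
for all $j$. This is impossible, since $\Gamma$ is left Noetherian.
\end{proof}

\paragraph{Repetition maps.}
Call a surjection $\sigma\colon[n']\to[n]$ {\bf special} if the following hold.
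\begin{compactitem}
\item The function $i\mapsto\min\sigma^{-1}(i)$ is increasing.
\item Every fiber of $\sigma$ has size congruent to $1$ modulo $4N$.
\end{compactitem}
For a word $w$ of length $n$, let $w\sigma=w_{\sigma(1)}\cdots w_{\sigma(n')}$. For a monomial $b=x^\alpha\be_w$, define $\sigma_\sharp b$ by replacing $w$ with $w\sigma$ and each $x_{i,a}$ with $x_{\min\sigma^{-1}(i),a}$. A composition $\sigma\sigma'$ of special surjections is special, and $(\sigma\sigma')_\sharp=\sigma'_\sharp\sigma_\sharp$.

\begin{lemma}\label{lem:repeat}
Let $w$ have length $n$ and let $\sigma\colon[n']\to[n]$ be special. There is an $\tS$-morphism $\phi_\sigma\colon Z_w\to Z_{w\sigma}$ with the following property. If $\gamma\in\gr P_Y(Z_w)$ has leading monomial $b$, then $\phi_\sigma(\gamma)$ has leading monomial $\sigma_\sharp b$ and the same leading coefficient.
\end{lemma}

\begin{proof}
Write $Z_w=X_{c_1}\perp\dots\perp X_{c_n}$ and $n_i=|\sigma^{-1}(i)|$. Lemma \ref{lem:sqrt} gives self-adjoint elements $u_i\in1+L(X_{c_i},X_{c_i})$ with $n_iu_i^2=1$. Define
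\[\phi_\sigma(v_1,\dots,v_n)=\big(u_{\sigma(1)}v_{\sigma(1)},\dots,u_{\sigma(n')}v_{\sigma(n')}\big).\]
Then $\phi_\sigma^*\phi_\sigma$ is diagonal with entries $n_iu_i^2=1$, so $\phi_\sigma$ is a morphism. The map $u_i$ acts trivially on $H(Y,X_{c_i})/L(Y,X_{c_i})$, and by \eqref{eq:square} also on $\oL(Y,X_{c_i})$. By Lemma \ref{lem:action}(a), the effect of $\phi_\sigma$ on the associated graded is thus the substitution
\[\be_v\mapsto\be_{v\sigma},\qquad x_{i,a}\mapsto\sum_{\sigma(j)=i}x_{j,a}.\]
In particular, the image of any monomial $b$ has leading term $\sigma_\sharp b$, with coefficient $1$.

It remains to check that $\sigma_\sharp$ is strictly increasing. If two words $v$ and $v'$ first differ in position $i$, then $v\sigma$ and $v'\sigma$ first differ in position $\min\sigma^{-1}(i)$, where their letters are $v_i$ and $v'_i$. On variables, $\sigma_\sharp$ is a strictly increasing relabeling, so it also preserves the lexicographic order on the $x^\alpha$.
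\end{proof}

\paragraph{Constructing the order.}
Write $b\preceq b'$ if $b'=x^\beta\sigma_\sharp b$ for some special $\sigma$ and some exponent $\beta$. This is a partial order. It has the following concrete description.

\begin{lemma}\label{lem:order}
Let $w$ and $w'$ have lengths $n$ and $n'$. Then $x^\alpha\be_w\preceq x^{\alpha'}\be_{w'}$ if and only if there is a strictly increasing map $\iota\colon[n]\to[n']$ such that the following hold.
\begin{compactenum}[\indent\rm(i)]
\item We have $w'_{\iota(i)}=w_i$ and $\alpha'_{\iota(i),a}\ge\alpha_{i,a}$ for all $i$ and $a$.
\item For each $j\in[n']$, there is an $i$ with $\iota(i)\le j$ and $w_i=w'_j$.
\item Each letter occurs equally often in $w$ and $w'$, modulo $4N$.
\end{compactenum}
\end{lemma}

\begin{proof}
Given $\sigma$, take $\iota(i)=\min\sigma^{-1}(i)$. Conversely, given $\iota$, set $\sigma(\iota(i))=i$. For $j$ outside the image of $\iota$, let $\sigma(j)$ be the first position in $w$ of the letter $w'_j$. Then $w'=w\sigma$, and (ii) gives $\min\sigma^{-1}(i)=\iota(i)$. The fiber over $i$ is a single point unless $i$ is the first position of a letter. In that case its size is $1$ plus the difference between the numbers of occurrences of that letter in $w'$ and in $w$. So $\sigma$ is special by (iii), and (i) provides the exponent $\beta$.
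\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Consider an infinite sequence of monomials. After passing to a subsequence, we can assume that all the words use the same set of letters and that any two of them satisfy (iii). Let $\rho$ be the largest of the numbers $\dim\oL(Y,X_c)$. Encode $x^\alpha\be_w$ as a finite sequence in
\[\Omega=\Sigma\times\{0,1\}\times\Z_{\ge0}^\rho.\]
Its $i^{\text{th}}$ entry records the letter $w_i$, whether this is the first occurrence of that letter, and the exponents $\alpha_{i,a}$, padded with zeros. Order $\Omega$ by equality in the first two factors and componentwise in the third. This is a well partial order by Dickson's lemma. Higman's lemma \cite{Higman} says that the finite sequences in a well partially ordered set are well partially ordered, where one sequence precedes another if it is termwise at most a subsequence of the other. So there are two of our monomials, in the correct order, and a strictly increasing $\iota$ that satisfies (i) and takes first occurrences to first occurrences. The two words use the same letters, so (ii) holds as well. By Lemma \ref{lem:order}, $\preceq$ is a well partial order.

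Now let $b$ and $b'=x^\beta\sigma_\sharp b$ be allowed, let $w'$ be the word of $b'$, and let $\gamma\in G$ have leading monomial $b$. By Lemma \ref{lem:repeat}, $\phi_\sigma(\gamma)\in G$ has leading monomial $\sigma_\sharp b$ and the same leading coefficient. Since $b'$ is allowed, each variable $x$ occurring in $x^\beta$ lies in $V_{w'}$. So there is a $g\in K_{Z_{w'}}$ such that $\tau_{w'}(g)$ has leading term $x$. The operator $\partial_g$ preserves each summand indexed by a word, and multiplies the one indexed by $w'$ by $\tau_{w'}(g)$. It therefore multiplies the leading term of our element by $x$. After finitely many such steps we obtain an element of $G$ with leading monomial $b'$ and the same leading coefficient as $\gamma$.
\end{proof}

\subsection{The categories $\SI$, $\VIC$, and $\VI$}\label{sec:others}

We will use the fact that $\GL_n(R)$ and $\Sp_{2n}(R)$ act transitively on the nonempty morphism sets of $\VIC(R)$ and $\SI(R)$ with target $R^n$ and $R^{2n}$, respectively. For $\VIC(R)$, this holds because $\ker f'$ is free, by the Krull--Schmidt theorem. For $\SI(R)$, the ring $R$ is a finite product of local rings, so the orthogonal complement of the image of a morphism has a symplectic basis. Adjusting the determinant on $\ker f'$ gives the same statement for $\SL_n^\Unit(R)$ and $\VIC(R,\Unit)$.

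\begin{proof}[Proof of Theorem \ref{main:noeth}]
The case of $\HI(R)$ is Theorem \ref{thm:HI}. For the trivial involution and $\epsilon=-1$, the category $\SI(R)$ is a full subcategory of $\HI(R)$, so Lemma \ref{lem:formal}(a) applies.

For $\VIC(R)$, give $R'=R\times R^{\rm op}$ the involution exchanging the factors. The pair $(R',\bk)$ is analytic. After transposing its second component, an $n\times d$ matrix over $R'$ is a pair $(f,f')$ of an $n\times d$ and a $d\times n$ matrix over $R$. For the standard hermitian forms, its adjoint is $(f',f)$, so it is an isometry exactly when $f'f=1$. Thus $\VIC(R)$ is a full subcategory of $\HI(R')$.

The forgetful functor $\VIC(R)\to\VI(R)$ has a continuous section on each morphism set. Indeed, if $f_0'f_0=1$, then on the coset $f_0+L(R^d,R^n)$ we can use $f\mapsto(f,(f_0'f)^{-1}f_0')$. So the functor is surjective on measures. The module $P_{R^d}$ for $\VI(R)$ is therefore a quotient of the one for $\VIC(R)$, and it inherits the ascending chain condition.

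Finally, let $P'\subset P$ be the modules $P_{R^d}$ for $\VIC(R,\Unit)$ and $\VIC(R)$, and let $M$ be a submodule of $P'$. The $\VIC(R)$-submodule of $P$ generated by $M$ is generated by finitely many elements of $M$, say in ranks less than $n_0$. The two categories have the same morphisms between distinct ranks. Hence these elements generate $M(R^n)$ over $\VIC(R,\Unit)$ for all $n\ge n_0$. It remains to show that each $M(R^n)$ is finitely generated over $\meas{\SL_n^\Unit(R)}$. The ring $\meas{\GL_n(R)}$ is left Noetherian by Lemma \ref{lem:formal}(a), applied to one object, and so is $\meas{\SL_n^\Unit(R)}$ by Lemma \ref{lem:formal}(b). The module $P'(R^n)$ is zero or cyclic, since the action on morphisms is transitive and the orbit map has a continuous section \cite[I.1.2]{Serre}. So its submodule $M(R^n)$ is finitely generated.
\end{proof}

\subsection{Counterexamples}\label{sec:counter}

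We now let $R$ be any compact ring and $\bk$ any ring. The condition on the coefficients in Theorem \ref{main:iff} comes from the following lemma.

\begin{lemma}\label{lem:complete}
If $\Lambda=\meas{\Z_p}$ is left Noetherian, then $p$ lies in the Jacobson radical of $\bk$, and the map $\bk\to\widehat\bk=\varprojlim\bk/p^j\bk$ is an isomorphism.
\end{lemma}

\begin{proof}
The quotient $\bk$ of $\Lambda$ is left Noetherian. Suppose that $p$ is not in its radical. Then $p$ acts bijectively on some simple $\bk$-module $S$. A surjection $\bk\to S$ induces a surjection from $\Lambda$ to the $\Lambda$-module of $S$-valued measures on $\Z_p$, because the kernels at finite level have surjective transition maps. The measures invariant under translation by $p^j\Z_p$ form a submodule. Since $p$ acts bijectively on $S$, such a measure can take arbitrary values on the cosets of $p^j\Z_p$. These submodules thus increase strictly with $j$, a contradiction.

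Next, let $\fa=\bigcap_jp^j\bk$. Some $p^e$ kills all the $p$-power torsion of $\bk$. If $a\in\fa$ is written as $p^ja_j$ for every $j$, then $p^{j-1}a_j$ is independent of $j>e$, and so lies in $\fa$. Thus $\fa=p\fa$, and $\fa=0$ by Nakayama's lemma.

For surjectivity, define $\beta\colon\Lambda\to\widehat\bk$ by
\[\beta(\mu)\equiv\sum_{0\le a<p^j}a\,\mu(a+p^j\Z_p)\pmod{p^j}.\]
If $\nu$ lies in the augmentation ideal $J$, then $\beta(\mu\nu)=\mu(\Z_p)\beta(\nu)$. Since $J$ is a finitely generated left ideal, $\beta(J)$ is a finitely generated $\bk$-module. For any $c_j\in\bk$, the sum $\sum_jc_j(\delta_{p^j}-\delta_0)$ is finite at each finite level. It defines an element of $J$, which $\beta$ sends to $\sum_jc_jp^j$. So $\widehat\bk=\beta(J)$ is finitely generated. As $\widehat\bk=\bk+p\widehat\bk$, Nakayama's lemma gives $\widehat\bk=\bk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:iff}]
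Theorem \ref{main:noeth} says that 3 implies 1. Lemma \ref{lem:formal}(a), applied to one object, shows that 1 implies 2.

Assume 2. The additive group $A$ of $R$ is a closed subgroup of some $\Aut_\tC(Z)$, by way of the matrices $\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)$. For $\HI(R)$, we use the action of $\GL_2(R)$ on the hyperbolic module $R^2\oplus(R^2)^\vee$. By Lemma \ref{lem:formal}(b), $\meas{A}$ is left Noetherian, and hence so is $\bk$.

For a closed subgroup $A'\subset A$, the kernel of $\meas{A}\to\meas{A/A'}$ contains $\delta_r-\delta_0$ exactly when $r\in A'$. So $A$ satisfies the ascending chain condition on closed subgroups. Write $A=\prod_pA_p$ with $A_p$ pro-$p$. Then only finitely many $A_p$ are nonzero, and each is a finitely generated $\Z_p$-module. If $A_p$ is infinite, then it contains $\Z_p$. Lemmas \ref{lem:formal}(b) and \ref{lem:complete} then show that $\bk$ is $p$-adically complete, with $p$ in its radical. Two distinct primes cannot both lie in the radical, so at most one $A_p$ is infinite. Thus $(R,\bk)$ is analytic.
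\end{proof}

\begin{proof}[Proof of Theorem \ref{main:artinian}]
Choose distinct elements $r_1,r_2,\dots$ of $R$. Let $S_j(n)$ be the set of maps $R^2\to R^n$ that factor through the row $(1,r_i)\colon R^2\to R$ for some $i\le j$. These sets are compact and stable under postcomposition. So for each $j$, the groups $\meas{S_j(n)}$ form a submodule of $P_{R^2}$. These submodules increase strictly, since $(1,r_{j+1})\notin S_j(1)$.
\end{proof}

\section{Hilbert series and dimension}\label{sec:hilbert}

In this section we prove Theorem \ref{main:hilbert}. We reduce to graded submodules in \S\ref{sec:reduce}, prove rationality in \S\ref{sec:rational}, and treat the dimension in \S\ref{sec:dim}. Throughout, $(R,\bk)$ is analytic and $\bk$ is a field, so $\pi=0$ in $\bk$ and $\Gamma=\bk$.

\subsection{Reduction to graded submodules}\label{sec:reduce}

A finitely generated Iwasawa $\VI(R)$-module is finitely generated over $\VIC(R)$, so we need only treat $\VIC(R)$ and $\SI(R)$. By \S\ref{sec:others}, each is equivalent to a category $\tS$ with a single generator $X$, and $K_n=K_{X^n}$.

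We have $J_n^jP_Y(X^n)=F^jP_Y(X^n)$. Indeed, $J_n$ is the closure of the span of the elements $\delta_g-\delta_1$, so Lemma \ref{lem:action}(b) shows that the left side is contained in the right side. By Proposition \ref{prop:gr}, the two sides have the same associated graded, and Lemma \ref{lem:lift} applies.

Write $M=P/Q$ with $P=P_{Y_1}\oplus\dots\oplus P_{Y_u}$. Then $H_M$ is the Hilbert series of $\gr P/\gr Q$. Let $G_i$ be the projection to $\gr P_{Y_i}$ of $\gr Q\cap\bigoplus_{i'\le i}\gr P_{Y_{i'}}$. This is a graded submodule, and $H_M$ is the sum of the Hilbert series of the quotients $\gr P_{Y_i}/G_i$. The maximum of finitely many eventually linear functions is eventually linear. It is therefore enough to prove both assertions for $\gr P_Y/G$, where $Y=X^d$ and $G$ is a graded submodule.

\subsection{Rationality}\label{sec:rational}

We use regular languages, following Sam--Snowden \cite{SS}. Recall that these are the sets of strings accepted by finite automata, deterministic or not, and that they are closed under Boolean operations \cite{HU}. If each letter is given a variable as its weight, then the generating function of a regular language is rational, as one sees from the transition matrix of a deterministic automaton.

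Let $\rho=\dim\oL(Y,X)$, and adjoin new letters $\mathsf x_1,\dots,\mathsf x_\rho$ to $\Sigma$. Encode $x^\alpha\be_w$ by the string
\[w_1\,\mathsf x_1^{\alpha_{1,1}}\cdots\mathsf x_\rho^{\alpha_{1,\rho}}\ \cdots\ w_n\,\mathsf x_1^{\alpha_{n,1}}\cdots\mathsf x_\rho^{\alpha_{n,\rho}}.\]
Call a set of monomials {\bf regular} if its encoding is a regular language. The set of all monomials is regular, and so is the set of those of a given degree $|\alpha|$.

\begin{lemma}\label{lem:regular}
For every graded submodule $G$ of $\gr P_Y$, the set of leading monomials of $G$ is regular.
\end{lemma}

\begin{proof}
For a fixed monomial $b$, the set $U(b)=\{b'\mid b\preceq b'\}$ is regular. Indeed, an automaton can guess the positions $\iota(i)$ and check the three conditions of Lemma \ref{lem:order} with bounded memory.

Next we show that the set $\mathcal A$ of allowed monomials is regular. By Lemmas \ref{lem:allowed} and \ref{lem:repeat}, it is stable under the maps $\sigma_\sharp$. If $b\preceq b'$ have the same degree, then $b'=\sigma_\sharp b$ for some $\sigma$. So the set $\mathcal A_j$ of allowed monomials of degree $j$ is the degree $j$ part of the union of the $U(b)$, where $b$ ranges over the finitely many minimal elements of $\mathcal A_j$. In particular, $\mathcal A_0$ and $\mathcal A_1$ are regular. By definition, a monomial fails to be allowed exactly when erasing all but at most one of the letters $\mathsf x_a$ from its encoding can produce a monomial outside $\mathcal A_0\cup\mathcal A_1$. A nondeterministic automaton can test this, so $\mathcal A$ is regular.

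By Lemma \ref{lem:key}, the leading monomials of $G$ form an upward closed subset of $\mathcal A$. This subset is the intersection of $\mathcal A$ with a finite union of sets $U(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:hilbert}, rationality]
The Hilbert series of a graded submodule is the generating function of its leading monomials, where the letters of $\Sigma$ have weight $t$ and the letters $\mathsf x_a$ have weight $s$. Apply Lemma \ref{lem:regular} to $\gr P_Y$ and to $G$, and subtract.
\end{proof}

\subsection{Linear growth}\label{sec:dim}

We will use the following theorem.

\begin{theorem}[{Nagel--R\"omer, \cite[\S7]{NR}}]\label{thm:NR}
Fix $\rho\ge1$ and $d\ge0$. For each $n$, let $\fa_n$ be a homogeneous ideal of $S_n=\bk[x_{i,a}\mid i\in[n],\,a\in[\rho]]$. Assume that every strictly increasing map $[n]\to[n']$ fixing all $i\le d$ carries $\fa_n$ into $\fa_{n'}$. Then the Krull dimension of $S_n/\fa_n$ is a linear function of $n$ for $n\gg0$.
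\end{theorem}

\noindent
Here the zero ring is given dimension $0$.

\begin{proof}[Proof of Theorem \ref{main:hilbert}, linear growth]
If $\rho=0$, then all the dimensions vanish, so assume that $\rho\ge1$. Let $n\ge d$. As in the proof of Lemma \ref{lem:lift}, the quotient $\gr P_Y(X^n)/G(X^n)$ is a graded module over a polynomial ring, generated by the elements $\be_w$ with $D_w\ne\emptyset$. The order of the pole of its Hilbert series is its Krull dimension. This is the largest of the dimensions of the rings $\bk[T_w]/I_w$, where
\[I_w=\{\gamma\in\bk[T_w]\mid\gamma\be_w\in G(X^n)\}.\]
The group $\Aut(X^n)$ preserves $G(X^n)$ and permutes the discs transitively. So these rings are all isomorphic, and we may take for $w$ the word $w(n)$ of the standard inclusion $X^d\to X^n$.

Let $T\subset\oL(Y,Y)$ be the image of the skew-adjoint elements of $L(Y,Y)$, and fix a complement $T'$ to $T$. Lemma \ref{lem:tangent}(b) gives
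\[T_{w(n)}=T\oplus\oL(Y,X)^{n-d}.\]
Let $\fa_n\subset S_n$ be generated by $I_{w(n)}$ and $T'$, so that $S_n/\fa_n\cong\bk[T_{w(n)}]/I_{w(n)}$. For $n<d$, set $\fa_n=0$. A strictly increasing map $[n]\to[n']$ fixing $[d]$ defines a coordinate inclusion $X^n\to X^{n'}$. This morphism sends $\be_{w(n)}$ to $\be_{w(n')}$ and relabels the variables by the given map. Since $G$ is stable under morphisms, the ideals $\fa_n$ satisfy the hypothesis of Theorem \ref{thm:NR}. The resulting linear function takes nonnegative integer values, so it has integer coefficients and nonnegative slope.
\end{proof}

\section{Noncompact rings}\label{sec:noncompact}

We finish with the two applications in which $R$ is not compact.

\subsection{The integers: Theorem \ref{main:Z}}

\begin{proof}[Proof of Theorem \ref{main:Z}]
The functor $\VIC(\Z)\to\VI(\Z)$ is surjective on morphisms. Pulling back along it preserves finite generation and the set of submodules, and can only shrink $M[q]$. So we can assume that $\tC$ is $\VIC$ or $\SI$. Replacing $Q$ by its preimage under a surjection, we can also assume that $M$ is a finite sum of modules $\Z[\Hom_{\tC(\Z)}(Y,-)]$.

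Let $\widehat\tC$ be $\VIC(\Z_p,\{\pm1\})$ or $\SI(\Z_p)$, and let $\widehat M\supset M$ be the corresponding sum of Iwasawa modules $P_Y$ over $\Z_p$. The groups $\SL_n(\Z)$ and $\Sp_{2n}(\Z)$ surject onto $\SL_n(\Z/p^j)$ and $\Sp_{2n}(\Z/p^j)$, since the latter are generated by elementary matrices. By the transitivity noted in \S\ref{sec:others}, the morphisms of $\tC(\Z)$ are therefore dense in those of $\widehat\tC$.

Each value of $M/M[p^j]$ is the free $\Z/p^j$-module on the relevant congruence classes of morphisms modulo $p^j$. By density, $M/M[p^j]$ is a quotient of $\widehat M$, and every measure acts on it in the same way as some $\Z$-linear combination of $\tC(\Z)$-morphisms. By Theorem \ref{main:noeth}, the Iwasawa submodule of $\widehat M$ generated by $Q$ is generated by finitely many elements of $Q$. Let $Q'$ be the $\tC(\Z)$-submodule that these elements generate. Then $Q'$ and $Q$ have the same image in every $M/M[p^j]$.
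\end{proof}

\subsection{The $p$-adic fields: Theorem \ref{main:field}}

We refer to $E^n$, or to $E^{2n}$ in the symplectic case, as the object of rank $n$.

\begin{lemma}\label{lem:factor}
Every $\tC(E)$-morphism whose source has rank $d$ can be written as $\psi\circ f_1$, where $f_1$ is a $\tC(E)$-morphism and $\psi$ comes from a $\tC(\cO)$-morphism whose source has rank at most $2d$.
\end{lemma}

\begin{proof}
For a $\VI(E)$-morphism $f\colon E^d\to E^n$, let $\psi$ be the inclusion of the summand $U=f(E^d)\cap\cO^n$.

For a $\VIC(E)$-morphism $(f,f')$, define $U$ in the same way and write $\cO^n=U\oplus U'$. The module $C=U'\cap\ker f'$ is a summand of $U'$ of corank at most $d$. So $\cO^n=A\oplus C$ for some $A\supset U$ of rank at most $2d$. Let $\psi$ consist of the inclusion of $A$ and the projection along $C$. Then $(f,f')$ factors through $\psi$, since $f$ lands in the span of $A$ and $f'$ kills $C$.

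For $\SI(E)$, it is enough to show that any $j$ vectors lie in the $E$-span of an orthogonal sum of at most $j$ hyperbolic planes of $\cO^{2n}$. Rescale the first nonzero vector so that it is primitive in $\cO^{2n}$. It then lies in a hyperbolic plane. Project the other vectors to the orthogonal complement of this plane and use induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:field}]
Suppose that $M$ is generated in ranks at most $d$. By Lemma \ref{lem:factor}, it is generated as an Iwasawa $\tC(\cO)$-module by $M_0,\dots,M_{2d}$. By admissibility, it is a finitely generated Iwasawa $\tC(\cO)$-module. Theorem \ref{main:noeth} gives the ascending chain condition and shows that each submodule is generated in finite rank. Each submodule is admissible because the Iwasawa algebras are left Noetherian.
\end{proof}

\end{document}
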